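\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\RB}{\mathfrak{R}}
\newcommand{\br}[1]{\lfloor #1\rfloor}
\newcommand{\red}{\overset{*}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Lb}{\overline{L}}

\begin{document}

\title{Rota-Baxter type operators without monomial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Guo, Sit and Zheng characterized Rota-Baxter type operators by convergent rewriting systems and by Gr\"obner-Shirshov bases. They assumed a compatible monomial order and asked whether this assumption can be removed. We remove it, over any commutative ring. An identity $P(x)P(y)=P(B(x,y))$ with $B$ totally linear gives a Gr\"obner-Shirshov basis for one fixed, non-well-founded order exactly when $B$ defines an associative product. No termination or normal form condition is needed, so the Reynolds operator is included. Well orders cannot give this result: we construct a Rota-Baxter type identity that is not Gr\"obner-Shirshov for any monomial order. Finally, over a field we classify, up to $P$-adic equivalence and in all operator degrees, the associative identities that do not involve $P(1)$.
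\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rota~\cite{Ro} asked which algebraic identities a linear operator on an associative algebra can satisfy. Many of the known answers have the shape
\begin{equation}\label{eq:shape}
P(x)P(y)=P(B(x,y)).
\end{equation}
Among them are the following.
\begin{eqnarray*}
\text{Average operator} &\quad& B(x,y)=xP(y),\\
\text{Rota-Baxter operator of weight }\lambda &\quad& B(x,y)=xP(y)+P(x)y+\lambda xy,\\
\text{Nijenhuis operator} &\quad& B(x,y)=xP(y)+P(x)y-P(xy),\\
\text{Reynolds operator} &\quad& B(x,y)=xP(y)+P(x)y-P(x)P(y).
\end{eqnarray*}

Building on~\cite{GSZ}, Gao, Guo, Sit and Zheng~\cite{GGSZ} say that Eq.~\eqref{eq:shape} is of {\bf Rota-Baxter type} if $B$ is totally linear and in normal form, rewriting from left to right terminates, and the associator of $B$ rewrites to zero. They characterize these identities by convergence of the rewriting system and by the Gr\"obner-Shirshov property, and they deduce a basis of the free algebras \cite[Corollary~3.13, Theorems~4.9 and~4.10]{GGSZ}. Each of these results assumes a monomial order compatible with the identity, and the first is proved over a field. At the beginning of their Section~3 they ask whether the assumption on the order can be weakened or removed. The Reynolds operator, whose rewriting does not terminate, lies outside their theory.

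Later extensions to general identities~\cite{GG,GGZ} and to free objects over algebras~\cite{QQWZ} retain the monomial order. The closest work that avoids it is that of Liu and Malbos~\cite{LM}. In the spirit of Bergman's diamond lemma~\cite{Be}, they prove a critical branching lemma for terminating operated rewriting systems over a field of characteristic zero, and they note that termination orders are more general than monomial orders. Free Reynolds algebras and their variants have been constructed by separate methods~\cite{ZGG,GGL}. Operator identities of small degree are classified in~\cite{Fr,BE,Br}. In this paper we treat Eq.~\eqref{eq:shape} for every totally linear $B$. The relevant condition is that $B$ define an associative product in every algebra satisfying the identity. We then call the identity {\bf associative}.

In Section~\ref{sec:free} we show that the free algebra of an associative identity is the free product of a free associative algebra and a copy of itself with product $B$ (Theorem~\ref{thm:free}). This replaces induction along a monomial order. In Section~\ref{sec:rew} we deduce that the characterization by convergence and the basis of the free algebra hold over every commutative ring, with no order (Corollary~\ref{co:rb}). Section~\ref{sec:gs} contains the main theorem (Theorem~\ref{thm:main}): an identity is associative if and only if it gives a Gr\"obner-Shirshov basis for the breadth order. This order is compatible with every $B$, but it is not a well order. That is unavoidable, since some Rota-Baxter type identities are not Gr\"obner-Shirshov for any monomial order (Theorem~\ref{thm:noorder}). Together these results answer the question of~\cite{GGSZ}. In Section~\ref{sec:class} we determine the scope of the main theorem over a field when $B$ does not involve $P(1)$. Up to $P$-adic equivalence there are four isolated identities and five families, each family depending on a polynomial of arbitrary degree (Theorem~\ref{thm:class}). We do not classify the identities that involve $P(1)$.

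\smallskip
\noindent
{\bf Convention.} The base ring $\bfk$ is nonzero, commutative and unitary. In Section~\ref{sec:class} it is a field. Algebras are associative and unitary unless we say otherwise.

\section{Associative identities and their free algebras}\label{sec:free}

We first fix notation, mostly following~\cite{GGSZ}, and then describe the free algebras.

\subsection{Bracketed words and operated identities}

Let $\M(Z)$ be the free operated monoid on a set $Z$. Its elements are called {\bf words}. Every word is uniquely a product of {\bf primes}, a prime being a letter of $Z$ or a bracket $\br{v}$ with $v\in\M(Z)$. The number of primes is the {\bf breadth} of the word, and the total number of pairs of brackets is its {\bf degree}. The free operated algebra on $Z$ is $\bfk\M(Z)$, and we write $P(f)$ and $\br{f}$ interchangeably.

A {\bf context} is a word $q$ on $Z\sqcup\{\star\}$ in which $\star$ occurs once, and $q|_f$ is the result of substituting $f$ for $\star$. The words that are not of the form $q|_{\br{u}\br{v}}$ are the {\bf Rota-Baxter words}. They form a set $\RB(Z)$, and the elements of $\bfk\RB(Z)$ are said to be in {\bf normal form}.

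Throughout the paper $B\in\bfk\M(\{x,y\})$ is {\bf totally linear}: each of its words contains $x$ once and $y$ once. Put
\[
\phi(x,y):=\br{x}\br{y}-\br{B(x,y)},\qquad A(x,y,z):=B(B(x,y),z)-B(x,B(y,z)).
\]
A {\bf $\phi$-algebra} is an operated algebra on which $\phi$ vanishes identically. Let $I_\phi(Z)$ be the operated ideal generated by
\[
S_\phi(Z):=\{\phi(u,v)\mid u,v\in\M(Z)\}.
\]
It is spanned by the elements $q|_s$ with $s\in S_\phi(Z)$. The quotient $F(Z):=\bfk\M(Z)/I_\phi(Z)$ is the free $\phi$-algebra on $Z$.

On any $\phi$-algebra define $f*g:=B(f,g)$. Then
\begin{equation}\label{eq:hom}
P(f*g)=P(f)P(g),\qquad\text{and hence}\qquad P(A(f,g,h))=0.
\end{equation}

\begin{defn}
The identity $\phi$ is {\bf associative} if $*$ is associative on every $\phi$-algebra, that is, if $A(x,y,z)\in I_\phi(\{x,y,z\})$.
\end{defn}

\subsection{The structure of free $\phi$-algebras}

A {\bf pattern} is a possibly empty string $p$ over $Z\sqcup\{\square\}$ in which no two symbols $\square$ are adjacent. Let $r(p)$ be the number of symbols $\square$ in $p$. For $F=F(Z)$ put
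\[
\Phi(F):=\bigoplus_p F^{\otimes r(p)}.
\]
We write a pure tensor of the summand $p$ by filling the boxes of $p$ with symbols $\langle f_1\rangle,\dots,\langle f_r\rangle$. Let $\pi:\Phi(F)\to F$ be the linear map that replaces each $\langle f\rangle$ by $P(f)$ and multiplies the resulting string in $F$.

\begin{theorem}\label{thm:free}
The following conditions are equivalent.
\begin{enumerate}
\item The identity $\phi$ is associative.
\item For every set $Z$, the map $\pi:\Phi(F(Z))\to F(Z)$ is bijective.
\item For every set $Z$, the operator $P$ is injective on $F(Z)$.
\end{enumerate}
\end{theorem}

The first implication adapts the argument of Lambek's lemma on initial algebras~\cite{La}.

\begin{proof}
(a) $\Longrightarrow$ (b). Multiply elements of $\Phi(F)$ by concatenating them, replacing $\langle f\rangle\langle g\rangle$ by $\langle f*g\rangle$ if it appears at the junction. Since $*$ is associative, $\Phi(F)$ becomes an algebra. It is the free product of $\bfk\langle Z\rangle$ and the unitarization of $(F,*)$.

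Define $\widetilde P(g):=\langle\pi(g)\rangle$ for $g\in\Phi(F)$. By Eq.~\eqref{eq:hom}, $\pi$ is a morphism of operated algebras. Therefore
\[
\widetilde P(g)\widetilde P(h)=\langle B(\pi g,\pi h)\rangle=\langle\pi(B(g,h))\rangle=\widetilde P(B(g,h)),
\]
so $\Phi(F)$ is a $\phi$-algebra. Let $\sigma:F\to\Phi(F)$ be the morphism that fixes $Z$. Then $\pi\sigma$ fixes $Z$ and is thus the identity. Consequently
\[
\sigma\pi(\langle f\rangle)=\sigma(P(f))=\langle\pi\sigma(f)\rangle=\langle f\rangle .
\]
The letters and the elements $\langle f\rangle$ generate the algebra $\Phi(F)$. Hence $\sigma\pi$ is also the identity.

(b) $\Longrightarrow$ (c). The restriction of $\pi$ to the summand of the pattern $\square$ is $P$.

(c) $\Longrightarrow$ (a). This follows from Eq.~\eqref{eq:hom}.
\end{proof}

Let $B'$ be totally linear. A {\bf $B'$-descendant} of a word is a word obtained from it by finitely many (possibly zero) replacements $q|_{\br{u}\br{v}}\mapsto q|_{\br{m(u,v)}}$, where $m$ is a word occurring in $B'$.

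\begin{lemma}\label{lem:coef}
Let $\phi$ be associative. There are linear maps $\eps_w:F(Z)\to\bfk$, for $w\in\RB(Z)$, with the following properties.
\begin{enumerate}
\item For $w'\in\RB(Z)$ we have $\eps_w(w')=\delta_{w,w'}$. In particular, $\RB(Z)$ is linearly independent in $F(Z)$.
\item Let $B'$ be totally linear with $B'-B\in I_\phi(\{x,y\})$. If $v$ is a word and $\eps_w(v)\neq0$, then $w$ is a $B'$-descendant of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $w$ arises from a unique pattern $p$ by filling its boxes with $\br{w_1},\dots,\br{w_r}$, where $w_i\in\RB(Z)$. By recursion on the degree, let $\eps_w$ be $\pi^{-1}$, followed by the projection onto the summand $p$, followed by $\eps_{w_1}\otimes\cdots\otimes\eps_{w_r}$.

Suppose that a word $v$ arises from a pattern $p'$ by filling its boxes with brackets $\br{v_i}$. Then $\eps_w(v)=0$ if $p'\ne p$, and $\eps_w(v)=\prod_i\eps_{w_i}(v_i)$ if $p'=p$. Part (a) follows by induction on the degree of $w$.

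For an arbitrary word $v$, apply the relation $\br{u_1}\br{u_2}=\br{B'(u_1,u_2)}$ of $F(Z)$ to adjacent primes. Each application lowers the breadth. So in $F(Z)$ the word $v$ is a linear combination of $B'$-descendants that arise from patterns. The same formula and induction now give (b).
\end{proof}

\section{Associative identities and convergent rewriting systems}\label{sec:rew}

The rewriting system $\Pi_\phi(Z)$ consists of the rules $(t,t')=(q|_{\br{u}\br{v}},\,q|_{\br{B(u,v)}})$, where $q$ is a context and $u,v$ are words. We write $f\to g$ if, for some rule, $t$ occurs in $f$ and $g$ is obtained by substituting $t'$ for $t$. The reflexive transitive closure of $\to$ is $\red$. The word $t$ does not occur in $t'$, because substitution into $q$ is injective and $\br{u}\br{v}$ has breadth two.

The system is {\bf normalizing} if every element reduces to one in normal form. A terminating system is normalizing, and a system is {\bf convergent} if it is terminating and confluent.

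\begin{defn}[\cite{GGSZ}]
The identity $\phi$ is of {\bf Rota-Baxter type} if $B$ is in normal form and, for every set $Z$, the system $\Pi_\phi(Z)$ terminates and $A(u,v,w)\red0$ for all $u,v,w\in\M(Z)$.
\end{defn}

\begin{theorem}\label{thm:rew}
Consider the following conditions, where $Z$ ranges over all sets.
\begin{enumerate}
\item The system $\Pi_\phi(Z)$ is confluent.
\item We have $A(u,v,w)\red0$ for all $u,v,w\in\M(Z)$.
\item The identity $\phi$ is associative.
\item The set $\RB(Z)$ is a basis of $F(Z)$.
\end{enumerate}
Then {\rm (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Leftarrow$ (d)}. If every $\Pi_\phi(Z)$ is normalizing, the four conditions are equivalent.
\end{theorem}

The theorem has the following immediate consequence.

\begin{coro}\label{co:rb}
Let $B$ be in normal form. Then $\phi$ is of Rota-Baxter type if and only if $\Pi_\phi(Z)$ is convergent for every set $Z$. In that case the Rota-Baxter words form a basis of every free $\phi$-algebra.
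\end{coro}

\begin{proof}[Proof of Theorem~\ref{thm:rew}]
(a) $\Longrightarrow$ (b). Let $(t,t')$ be a rule, $f\in\bfk\M(Z)$ and $c\in\bfk$. Substituting $t'$ for $t$ takes $f$ and $f+c(t-t')$ to the same element, each in at most one step. So elements congruent modulo $I_\phi(Z)$ are connected by rewriting steps and their inverses. By confluence they have a common reduct \cite[Section~2.1]{BN}. Hence every element of $I_\phi(Z)$ reduces to $0$. By Eq.~\eqref{eq:hom} this applies to $\br{A(u,v,w)}$. Every step of such a reduction takes place inside the outer bracket, so $A(u,v,w)\red0$.

(b) $\Longrightarrow$ (c). Rewriting preserves classes modulo $I_\phi(Z)$.

(d) $\Longrightarrow$ (c). The operator $P$ maps the basis injectively into itself. Apply Theorem~\ref{thm:free}.

Finally, assume (c) and let $\Pi_\phi(Z)$ be normalizing. Then $\RB(Z)$ spans $F(Z)$, and it is independent by Lemma~\ref{lem:coef}. This is (d). If $f\red g$ and $f\red h$, any normal forms of $g$ and $h$ are congruent modulo $I_\phi(Z)$ and hence equal. This is (a).
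\end{proof}

\begin{exam}
The Reynolds identity is associative; see~\cite{ZGG} or Theorem~\ref{thm:class} below. So the Rota-Baxter words are independent in its free algebras. For every $n$ we have
\[
\br{x}\br{y}=\sum_{i=1}^n(-1)^{i-1}P^i(x\br{y}+\br{x}y)+(-1)^nP^n(\br{x}\br{y}).
\]
Thus $\eps_w(\br{x}\br{y})\ne0$ for all the words $w=P^i(x\br{y})$ with $i\ge1$, and the Rota-Baxter words do not span. So (c) alone does not imply (d).
\end{exam}

\section{Associative identities and Gr\"obner-Shirshov bases}\label{sec:gs}

We prove the main theorem in Section~\ref{ss:main}. In Section~\ref{ss:no} we show that its order cannot be replaced by a well order, even one depending on $\phi$.

\subsection{The breadth order and the main theorem}\label{ss:main}

Call a linear order on $\M(Z)$ {\bf admissible} if $u<v$ implies $q|_u<q|_v$ for all contexts $q$. A {\bf monomial order} is an admissible well order. We write $\overline f$ for the largest word of $f\neq0$. An order is {\bf compatible} with $\phi$ if $\overline{\phi(u,v)}=\br{u}\br{v}$ for all words $u,v$.

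The usual definition of a Gr\"obner-Shirshov basis \cite{BCQ,GGSZ} makes sense for any admissible order. Let $S$ be a set of monic elements and let $f,g\in S$. As in~\cite{GGZ}, we allow $f=g$. If $w=\overline fu=v\overline g$ and the two occurrences overlap properly, then $fu-vg$ is an {\bf intersection composition} at $w$. If $w=\overline f=q|_{\overline g}$, then $f-q|_g$ is an {\bf including composition} at $w$. A composition at $w$ is {\bf trivial} if it is a finite linear combination of elements $q|_s$ with $s\in S$ and $q|_{\overline s}<w$. The set $S$ is a {\bf Gr\"obner-Shirshov basis} if all its compositions are trivial.

\begin{defn}
Let $Z$ be linearly ordered. The {\bf breadth order} on $\M(Z)$ compares words first by breadth, and then lexicographically by their primes. Here letters are smaller than brackets, and recursively $\br{u}<\br{v}$ if $u<v$.
\end{defn}

This linear order is preserved by bracketing and by multiplication on either side, so it is admissible. It is compatible with every $\phi$, since the words of $\br{B(u,v)}$ have breadth one. It is not a well order, because $w>\br{w}>\br{\br{w}}>\cdots$ when $w$ has breadth two. A close variant is discarded for this reason in \cite[Section~5.1]{GGSZ}. The use of such orders is familiar from standard bases in local algebra.

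\begin{theorem}\label{thm:main}
Let $\bfk$ be any commutative ring and let $B$ be any totally linear expression. The following conditions are equivalent.
\begin{enumerate}
\item The identity $\phi$ is associative.
\item For every linearly ordered set $Z$, the set $S_\phi(Z)$ is a Gr\"obner-Shirshov basis for the breadth order.
\end{enumerate}
When they hold, the leading word of every nonzero element of $I_\phi(Z)$ has the form $q|_{\overline s}$ with $s\in S_\phi(Z)$.

If the systems $\Pi_\phi(Z)$ terminate, these conditions are also equivalent to their convergence, and to $\RB(Z)$ being a basis of $F(Z)$ for all $Z$. If in addition $B$ is in normal form, they are equivalent to $\phi$ being of Rota-Baxter type.
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b). The intersection compositions occur at the words $\br{u}\br{v}\br{w}$. They are
\[
\phi(u,v)\br{w}-\br{u}\phi(v,w)=\phi(u,B(v,w))-\phi(B(u,v),w)-\br{A(u,v,w)}.
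\]
The first two terms on the right are combinations of elements of $S_\phi(Z)$, whose leading words have breadth two. Since $A(u,v,w)\in I_\phi(Z)$, the last term is a combination of elements $\br{q|_s}$, whose words have breadth one. So the composition is trivial.

A nonzero including composition occurs at $\br{u}\br{v}$, where $u$ or $v$ has the form $q|_{\br{u'}\br{v'}}$. The two cases are alike, so suppose that $u$ does. The composition is
\[
\phi(u,v)-\br{q|_{\phi(u',v')}}\br{v}=\phi(q|_{\br{B(u',v')}},v)-\br{B(q|_{\phi(u',v')},v)}.
\]
The first term on the right is a combination of elements $\phi(u'',v)$ with $u''<u$. By total linearity, the second is a combination of elements $q'|_{\phi(u',v')}$ whose words have breadth one. So this composition is trivial too.

\smallskip
(b) $\Longrightarrow$ (a). Take $Z=\{x<y<z\}$. The four smallest words are then $1,x,y,z$. Call a triple of words {\bf bad} if $A$ does not vanish on it in $F(Z)$, and suppose that $(x,y,z)$ is bad. Let $(u,v,w)$ be the lexicographically least bad triple in the finite set
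\[
\{1,x\}\times\{1,x,y\}\times\{1,x,y,z\}.
\]
We claim that it is the least of all bad triples. Suppose that $(u',v',w')$ is a smaller one. If $u'<u$, it is a substitution instance of $(u',y,z)$. If $u'=u$ and $v'<v$, it is a substitution instance of $(u,v',z)$. Otherwise it already lies in the finite set. In each case the finite set contains a bad triple smaller than $(u,v,w)$, which proves the claim.

Define a linear map $\tau:\bfk\M(Z)\to F(Z)$ by
\[
\tau(\br{v_1}\cdots\br{v_n}):=(\cdots(v_1*v_2)*\cdots)*v_n\qquad(n\ge1),
\]
and by $\tau=0$ on all other words. Suppose that $q|_{\br{v'}\br{w'}}$ has breadth at most three. Then $\tau(q|_{\phi(v',w')})=0$ if $\star$ lies inside a bracket, if a prime of $q$ is a letter of $Z$, or if $q$ is $\star$ or $\star\br{u'}$. In the only remaining case, $q=\br{u'}\star$, the value is $A(u',v',w')$.

By the minimality of $(u,v,w)$, the map $\tau$ therefore kills every $q|_s$ with $q|_{\overline s}<\br{u}\br{v}\br{w}$. But it sends the intersection composition at this word to $-A(u,v,w)\ne0$. This contradicts (b).

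\smallskip
Now assume (a), and suppose that $0\ne f\in I_\phi(Z)$ has leading word $w\in\RB(Z)$. A $B$-descendant of a word is never larger than that word. By Lemma~\ref{lem:coef}, $\eps_w(f)$ is then the leading coefficient of $f$. This is impossible, since $f=0$ in $F(Z)$. The remaining assertions follow from Theorem~\ref{thm:rew}.
\end{proof}

\subsection{A Rota-Baxter type operator with no monomial order}\label{ss:no}

Put $e:=\br{1}$ and $e_n:=P^n(1)$.

\begin{theorem}\label{thm:noorder}
Let
\[
B(x,y):=P^2\bigl(P(xe)\,y\bigr)-P\bigl(P^2(xe)\,y\bigr).
\]
Then $\phi$ is of Rota-Baxter type. For every set $Z$, no monomial order on $\M(Z)$ is compatible with $\phi$. Moreover $S_\phi(Z)$, made monic by changes of sign, is not a Gr\"obner-Shirshov basis for any monomial order.
\end{theorem}

\begin{proof}
The expression $B$ is totally linear and in normal form.

\smallskip\noindent
{\bf (Associativity.)} We have $B(x,1)=0$. So in a $\phi$-algebra $R$ we have $P(R)e=0$, and in particular $ee=0$. If $fe=0$, then $B(f,g)=0$ and $P(f)P(g)=0$ for all $g$. This applies to every $f\in P(R)+Re$. It gives $B(P(R),R)=0$. It also gives $P(fe)P(g)=P^2(fe)P(g)=0$ for all $f,g\in R$, whence $B(R,P(R))=0$. Since $B$ takes its values in $P(R)$, both terms of $A$ vanish.

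\smallskip\noindent
{\bf (Termination.)} The subword $\br{u}\br{1}$ rewrites to $0$. For $v\ne1$, the subword $\br{u}\br{v}$ rewrites to the difference of the two distinct words
\begin{equation}\label{eq:step}
P^3(\br{ue}v),\qquad P^2(\br{\br{ue}}v).
\end{equation}
Consider a chain of words in which each step replaces such a subword by one of these two. We show that the chain is finite.

Write words as strings, with every occurrence of $\br{1}$ written as the single symbol $e$. Call the symbols in $Z\cup\{e\}$ {\bf atoms}. If $u\ne1$, a step inserts a new atom $e$ after $u$. If $u=1$, the left factor $\br{u}$ is itself an atom $e$, and we identify it with the $e$ displayed in Eq.~\eqref{eq:step}. Atoms are never deleted or permuted. Call the atoms $a_1,\dots,a_r$ of the first word, read from left to right, {\bf old}, and all later atoms {\bf new}.

Throughout the chain, a new atom is never immediately preceded by an opening bracket, and it is immediately followed by a closing bracket or a new atom. Indeed, this holds when the atom is inserted. If it holds before a step, then the first atom of $v$ is old, and so is the first atom of the left factor. (When $u=1$, that atom is followed by an opening bracket.) Also, the left factor is not immediately preceded by a new atom. So the only change next to an existing new atom is the possible insertion of a new atom after it, and the property persists.

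Let $n_i$ be the number of consecutive opening brackets immediately before $a_i$. A step lowers $n_j$ by one, where $a_j$ is the first atom of $v$. It changes only one other $n_i$, and there $i<j$. Hence $(n_r,\dots,n_1)$ decreases lexicographically, and the chain is finite.

Each word admits finitely many steps. By K\"onig's lemma, the chains starting at a word $w$ have a maximal length $\ell(w)$. The sum of $3^{\ell(w)}$ over the words $w$ occurring in $f$ decreases whenever $f\to g$. So $\Pi_\phi(Z)$ terminates, and $\phi$ is of Rota-Baxter type by Theorem~\ref{thm:rew}.

\smallskip\noindent
{\bf (Orders.)} Suppose that a monomial order is compatible with $\phi$, or makes $S_\phi(Z)$ a Gr\"obner-Shirshov basis. We claim that
\begin{equation}\label{eq:lead}
\overline{\phi(e_{i-1},e_{j-1})}=e_ie_j\qquad(i\ge1,\ j\ge2).
\end{equation}
In the first case this holds by definition. In the second case, note that $e_ie_j\in I_\phi(Z)$, because $B(R,P(R))=0$. The Composition-Diamond Lemma (\cite{BCQ}, \cite[Theorem~4.4]{GGSZ}) says that, for a Gr\"obner-Shirshov basis $S$ with respect to a monomial order, the leading word of each nonzero element of the ideal contains $\overline s$ as a subword for some $s\in S$. The proper subwords of $e_ie_j$ have the form $e_n$ with $n\geq 0$, and no $e_n$ occurs in an element of $S_\phi(Z)$. So $e_ie_j$ is itself a leading word. As it has breadth two, Eq.~\eqref{eq:lead} follows.

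In a monomial order $w<\br{w}$ for all $w$, since otherwise the words $P^n(w)$ would decrease forever. In particular $1<e$. By Eqs.~\eqref{eq:step} and~\eqref{eq:lead}, for $n\ge3$ we have
\[
e\,e_n>P^3(e_2e_{n-1})>P^6(\br{ee}e_{n-2})>P^6(e\,e\,e_{n-2}).
\]
Taking $n=3$ gives $e\,e_3>e_7$. Taking $n=5$ then gives
\[
e\,e_5>e\,e\,e_3>e\,e_7>e\,e_5,
\]
a contradiction.
\end{proof}

\section{Applications to Rota's classification problem}\label{sec:class}

Let $\bfk$ be a field. We call $\phi$ {\bf constant-free} if no word of $B$ contains $\br{1}$. In this section we find the constant-free identities that satisfy the conditions of Theorem~\ref{thm:main}.

\subsection{The list of identities}

From now on $s,t,u$ are indeterminates and $K:=\bfk[s,t,u]$. The totally linear constant-free expressions form the free $K$-module $V=K\,xy\oplus K\,yx$, where
\[
s^it^ju^l\,xy:=P^l(P^i(x)P^j(y)),\qquad s^it^ju^l\,yx:=P^l(P^j(y)P^i(x)).
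\]
For $f\in V$, let $f^\dagger$ be obtained by exchanging $x$ and $y$. For constant-free $\phi$ put
\[
L:=V\cap I_\phi(\{x,y\}),\qquad \Lb_\phi:=\bigcap_{n\ge0}\,(K\phi+K\phi^\dagger+u^nV).
\]
Both are $K$-submodules stable under $\dagger$.

\begin{defn}
Two constant-free identities $\phi,\psi$ of the form~\eqref{eq:shape} are ($P$-adically) {\bf equivalent} if $\Lb_\phi=\Lb_\psi$.
\end{defn}

Equivalent identities follow from one another modulo the image of $P^n$, for every $n$. So an operated algebra $R$ with $\bigcap_nP^n(R)=0$ satisfies both or neither.

\begin{theorem}\label{thm:class}
Over any field, every associative constant-free identity is equivalent to one in the following list. Here $Q=h(P)$ for a polynomial $h$ over $\bfk$, with $h(0)\ne0$ in {\rm(b), (c)} and $h(0)=1$ in {\rm(d)--(f)}.
\begin{enumerate}
\item $P(x)P(y)=P\bigl(\epsilon\,xP(y)+\epsilon'P(x)y-\epsilon\epsilon'P(xy)\bigr)$, where $\epsilon,\epsilon'\in\{0,1\}$;
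\item $Q(P(x)P(y))=P\bigl(Q(x)Q(y)\bigr)$;
\item $Q(P(x)P(y))=P\bigl(Q(y)Q(x)\bigr)$;
\item $Q(P(x)P(y))=P\bigl(Q(x)P(y)+P(x)Q(y)\bigr)$;
\item $Q(P(x)P(y))=P\bigl(Q(x)P(y)+Q(y)P(x)\bigr)$;
\item $Q(P(x)P(y))=P\bigl(P(x)Q(y)+P(y)Q(x)\bigr)$.
\end{enumerate}
Conversely, the identities {\rm(a)--(d)} are associative. If $\operatorname{char}\bfk\ne2$, the identities {\rm(e)} and {\rm(f)} are equivalent to associative ones.
\end{theorem}

To put an identity $Q(P(x)P(y))=P(T(x,y))$ in the form~\eqref{eq:shape}, write $Q=h(0)+Q_1P$ with $Q_1\in\bfk[P]$ and take
\begin{equation}\label{eq:Bh}
B=h(0)^{-1}\bigl(T(x,y)-Q_1(P(x)P(y))\bigr).
\end{equation}
For example, $Q=\lambda+P$ in (b) gives the Rota-Baxter operator of weight $\lambda\ne0$. In (d), $Q=1$ gives weight zero and $Q=1-P$ gives the Reynolds operator.

The theorem is proved in Section~\ref{ss:proof}, after three lemmas.

\subsection{A matrix invariant}

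Let $\bv$ be the column $(xy,yx)^{\mathsf T}$. Write $(B,B^\dagger)^{\mathsf T}=\bB\bv$, where $\bB=\sum_i\bB_i(t,u)s^i$ is a $2\times2$ matrix over $K$. Put $\Lambda:=\bfk[t,t^{-1}][[u]]$. Recursion on the powers of $u$ shows that the equation
\begin{equation}\label{eq:Sigma}
t\,\Sigma=u\sum_i\bB_i(t,u)\,\Sigma^i
\end{equation}
has a unique solution with entries in $u\Lambda$. We denote it by
\[
\Sigma=\Sigma_t(u)=\begin{pmatrix}a_t(u)&b_t(u)\\c_t(u)&d_t(u)\end{pmatrix}.
\]
Every element of $V$ is uniquely $\sum_ir_is^i\bv$ with rows $r_i\in\bfk[t,u]^2$. Define
\[
\theta:V\to\Lambda^2,\qquad \theta\Bigl(\sum_ir_is^i\bv\Bigr):=\sum_ir_i\Sigma^i .
\]
Since $\theta(sf)=\theta(f)\Sigma$, the kernel of $\theta$ is a $K$-submodule. Eq.~\eqref{eq:Sigma} says precisely that this kernel contains $\phi$ and $\phi^\dagger$.

\begin{lemma}\label{lem:inv}
Let $\phi$ and $\psi$ be constant-free identities of the form~\eqref{eq:shape}.
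\begin{enumerate}
\item We have $\Lb_\phi=\{f\in V\mid\theta(f)=\theta(f^\dagger)=0\}$.
\item If $\psi\in\Lb_\phi$, or if $\phi$ and $\psi$ have the same matrix $\Sigma$, then they are equivalent.
\item If $\phi$ is associative, then $L\subseteq\Lb_\phi$. In particular $\theta(L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All congruences in this proof are modulo $K\phi+K\phi^\dagger$. Every element of $stV$ is congruent to an element of $uV$.

(a) The inclusion $\subseteq$ is clear. Conversely, let $\theta(f)=\theta(f^\dagger)=0$ and suppose $f\equiv u^ng$. Then $\theta(g)=\theta(g^\dagger)=0$. Reducing modulo $u$ shows that $g$ vanishes at $s=u=0$ and at $t=u=0$. So $g\in stV+uV$, and $f$ is congruent to an element of $u^{n+1}V$. Now use induction on $n$.

(b) If $\psi\in\Lb_\phi$, then by (a) the matrix of $\phi$ solves Eq.~\eqref{eq:Sigma} for $\psi$, so the two matrices agree. By (a) again, equal matrices give equivalent identities.

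(c) Let $f\in L$ and suppose $f\equiv u^ng$. Then $g\in L$, since $P$ is injective. Write $g\equiv g_0+ug_1$, where $g_0$ is a combination of Rota-Baxter words of breadth two. For such a word $w$, the map $\eps_w$ vanishes on the image of $P$. Hence $g_0=0$ and $f\equiv u^{n+1}g_1$. Again use induction.
\end{proof}

A {\bf point} over a field $\Omega\supseteq\bfk$ is a tuple $(\xi,\eta,\omega;\mu,\nu)$ in $\Omega$ with $\xi\eta\omega\ne0$ such that
\[
f(\xi,\eta,\omega)\mu+g(\xi,\eta,\omega)\nu=0\qquad\text{whenever } f\,xy+g\,yx\in L .
\]
Since $L^\dagger=L$, the tuple $(\eta,\xi,\omega;\nu,\mu)$ is then a point too. In the next lemma, $a_\xi(\Sigma_\eta)$ is the matrix obtained by substituting $\Sigma_\eta(u)$ into the power series $a_\xi$, and similarly for the other entries.

\begin{lemma}\label{lem:eqs}
Let $\phi$ be associative and constant-free. At every point the following equations hold in $\Omega[[u]]$:
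\begin{align}
a_\xi(\Sigma_\eta)_{12}&=0, & \mu\,a_\xi(\Sigma_\eta)_{11}&=\mu\,a_\omega,\label{eq:E1}\\
c_\xi(\Sigma_\eta)_{22}&=0, & \nu\,d_\xi(\Sigma_\eta)_{22}&=\nu\,d_\omega,\label{eq:E2}\\
&&\mu\,c_\xi(\Sigma_\eta)_{11}&=\nu\,a_\eta(\Sigma_\xi)_{21}.\label{eq:E3}
\end{align}
\end{lemma}

\begin{proof}
We construct an operated $\Omega$-algebra $N$, not assumed associative or unitary, and show that certain of its associators vanish.

\smallskip\noindent
{\bf (The algebra $N$.)} Let $N$ be the direct sum of $\Omega Y\oplus\Omega Y'\oplus\Omega W$ and the free $\Omega[[u]]$-module on the nine symbols
\[
X,\quad XY,\quad YX,\quad XY',\quad Y'X,\quad YXY',\quad Y'XY,\quad XW,\quad WX.
\]
The operator $P$ multiplies $Y,Y',W$ by $\xi,\eta,\omega$ respectively, and it multiplies the second summand by $u$. We regard $W$ as containing both $Y$ and $Y'$, and we declare a product to be zero if it repeats $X$, $Y$ or $Y'$. Put $YY':=\mu W$ and $Y'Y:=\nu W$. For one of the nine symbols $G$, and for $H\in\{Y,Y',W\}$ with eigenvalue $r$, put
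\[
\begin{pmatrix}(f(u)G)\cdot H\\ H\cdot(f(u)G)\end{pmatrix}:=f(\Sigma_r(u))\begin{pmatrix}GH\\HG\end{pmatrix}\qquad(f\in\Omega[[u]]).
\]
On the right, $GH$ and $HG$ are concatenations, simplified by the preceding rules.

Every element of $L$ vanishes identically on $N$. For the arguments $Y,Y'$ this is the definition of a point. For the arguments $f(u)G,H$ it follows from $\theta(L)=0$. The reversed pairs are covered by $L^\dagger=L$.

\smallskip\noindent
{\bf (Trilinear identities.)} Let $E$ be the span of the nonassociative expressions formed from one copy each of $x,y,z$ by multiplication and $P$. Let $E_0$ be the kernel of $E\to F(\{x,y,z\})$. It contains two subspaces. The first, $E_L$, is spanned by $\ell(m(x,y),z)$ and $m(\ell(x,y),z)$, for $\ell\in L$ and $m\in V$, and their images under permutations of $x,y,z$. The second, $E_{\rm as}$, is spanned by the elements
\begin{equation}\label{eq:as}
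P^l\bigl((p_1p_2)p_3-p_1(p_2p_3)\bigr),\qquad\{p_1,p_2,p_3\}=\{P^i(x),P^j(y),P^k(z)\}.
\end{equation}
We claim that
\begin{equation}\label{eq:E0}
E_0\subseteq E_L+E_{\rm as}+P(E_0).
\end{equation}
Modulo $E_{\rm as}$ we may ignore parentheses, and modulo $E_L$ we may merge adjacent brackets. So any element of $E_0$ is congruent to
\[
f_0+\sum_{r\in\{x,y,z\}}\bigl(rP(m_r)+P(m'_r)r\bigr)+P(f_1).
\]
Here $f_0$ is a combination of Rota-Baxter words of breadth three, $m_r$ and $m'_r$ are bilinear in the two letters other than $r$, and $f_1\in E$. These terms belong to different patterns. By Theorem~\ref{thm:free} and Lemma~\ref{lem:coef}, we get $f_0=0$, $f_1\in E_0$, and $m_r,m'_r\in L$ up to renaming letters. This proves Eq.~\eqref{eq:E0}.

\smallskip\noindent
{\bf (Vanishing of associators.)} Let $D$ be the $\Omega[[u]]$-span of the values of $E_0$ at $(x,y,z)=(X,Y,Y')$. Elements of $E_L$ have value zero. By the construction of $N$, so does the element~\eqref{eq:as} when $i=0$. When $i\ge1$, its value is a scalar multiple of the value for $j=k=1$, because $\xi\eta\ne0$. In that case each $p_n$ has the form $P(p'_n)$. Since $\phi$ holds in $N$, the value equals that of $P^{l+1}(A(p'_1,p'_2,p'_3))$. This lies in $uD$, because $A(p_1',p_2',p_3')\in E_0$.

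Now Eq.~\eqref{eq:E0} gives $D\subseteq uD$, so $D=0$. In particular,
\[
((uX)Y)Y'=(uX)(YY'),\qquad Y'(Y(uX))=(Y'Y)(uX),\qquad (Y(uX))Y'=Y((uX)Y').
\]
Expand these, starting from $(uX)Y=a_\xi XY+b_\xi YX$ and $Y(uX)=c_\xi XY+d_\xi YX$. The coefficients of $Y'XY$ and $XW$ in the first equality give Eq.~\eqref{eq:E1}. Those of $Y'XY$ and $WX$ in the second give Eq.~\eqref{eq:E2}. That of $XW$ in the third gives Eq.~\eqref{eq:E3}.
\end{proof}

Give the monomial $t^iu^j$ the {\bf total degree} $i+j$. For a polynomial $h$ with $h(0)=1$, let $f^h$ be the unique solution $f\in u\Lambda$ of
\begin{equation}\label{eq:fh}
t\,f\,h(u)=u\bigl(t\,h(f)+f\,h(t)\bigr).
\end{equation}

\begin{lemma}\label{lem:fe}
Let $0\ne f=f_t(u)\in u\Lambda$ have only terms of total degree at least one. Suppose that, over $\bfk(t)((\omega))$,
\begin{equation}\label{eq:fe}
f_\xi(f_t(u))=f_\omega(u),\qquad\text{where }\xi:=f_t(\omega).
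\end{equation}
\begin{enumerate}
\item We have $f\equiv u\pmod{u^2}$.
\item Suppose that the part of $f$ of total degree one is $u+\rho u^2/(t-u)$, with $\rho\in\bfk$. Then either $\rho=0$ and $f=u$, or $\rho=1$ and $f=f^h$, where $h(t)/t$ is the coefficient of $u^2$ in $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $\xi,t,\omega$ are each transcendental over $\bfk$. If $f$ has order $n$ in $u$, Eq.~\eqref{eq:fe} therefore gives $n^2=n$. So the coefficient $f_1(t)$ of $u$ is nonzero. It is a polynomial by the assumption on degrees, and $f_1(\xi)f_1(t)=f_1(\omega)$. If $f_1$ vanishes to order $j$ at $0$, the lowest terms in $\omega$ give $f_1(t)^{j+1}=1$. Hence $f_1$ is constant, $j=0$ and $f_1=1$.

(b) If $f=u$, then $\rho=0$. Otherwise write $f=u+\chi(t)u^{n+1}+\cdots$ with $n\geq1$ and $\chi\ne0$. Eq.~\eqref{eq:fe} gives
\begin{equation}\label{eq:chi}
\chi(\xi)+\chi(t)=\chi(\omega).
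\end{equation}
If $\chi$ were a polynomial, setting $\omega=0$ would give $\chi=0$. So $\chi$ has a pole at $0$, of some order $m\ge1$. Put $g:=1+\rho\omega/(t-\omega)$. The terms of total degree $-m$ in $t,\omega$ in Eq.~\eqref{eq:chi} give
\[
(\omega g)^{-m}+t^{-m}=\omega^{-m}.
\]
Thus $\rho\ne0$. The coefficient of $u^2$ in $f$ is $\rho/t$ plus a polynomial, so $n=m=1$. The last equation then gives $\rho=1$. Hence $\chi=h(t)/t$ with $h(0)=1$. Clearing denominators in Eq.~\eqref{eq:chi} gives Eq.~\eqref{eq:fh}.
\end{proof}

\subsection{Proof of the classification}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We begin with the converse. The identities (a) are of Rota-Baxter type \cite[Section~5.2]{GGSZ}, hence associative.

For (b)--(d), let $R$ be a $\phi$-algebra, with $B$ as in Eq.~\eqref{eq:Bh}. Then $P(f*g)=P(f)P(g)$ and $Q(f*g)=T(f,g)$. The map $f\mapsto(P(f),Q(f))$ is injective, since $h(0)\ne0$. It carries $*$ to the product $(p,r)(p',r')$ on $R\times R$ given respectively by
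\[
(pp',rr'),\qquad(pp',r'r),\qquad(pp',rp'+pr').
\]
These products are associative, so $*$ is. (This is a variant of Freeman's use of products on the graph of an operator~\cite{Fr}.)

For (e), take instead $B=T-\frac12Q_1(P(x)P(y)+P(y)P(x))$. This expression is symmetric in $x,y$, so $P(R)$ is a commutative nonunitary subalgebra. It follows that $Q(f*g)=T(f,g)$ again, and that (e) holds in $R$. The product $(pp',rp'+r'p)$ on $P(R)\times R$ is associative because $P(R)$ is commutative. Hence this $\phi$ is associative, and it is equivalent to (e) by Lemma~\ref{lem:inv}. Case (f) is symmetric.

\smallskip
Now let $\phi$ be associative and constant-free. Write
\[
B=\lambda xy+\lambda'yx+\alpha\,x\br{y}+\beta\br{y}x+\gamma\,y\br{x}+\delta\br{x}y+\kappa\br{xy}+\kappa'\br{yx}+\cdots,
\]
where the omitted words have degree at least two. Passing to opposite algebras reverses the words of $B$ and exchanges $x$ and $y$. This {\bf mirror symmetry} preserves associativity, equivalence and the list. It exchanges $\alpha$ with $\delta$, and $\beta$ with $\gamma$.

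\smallskip\noindent
{\bf Case I.} Suppose that $(\lambda,\lambda')\ne(0,0)$. The words of $B$ in which $y$ lies in no bracket contribute $Q(x)y+y\widetilde Q(x)$, where $Q,\widetilde Q\in\bfk[P]$ have constant terms $\lambda,\lambda'$. Let $F=F(\{x,y\})$. Form the square-zero extension of $F$ by the free bimodule $F\otimes F$, and extend $P$ by zero on this bimodule. The result is a $\phi$-algebra. Associativity of $*$ on $x$, $y$ and $1\otimes1$ reads
\begin{multline*}
Q(x*y)\otimes1+1\otimes\widetilde Q(x*y)\\
=Q(x)Q(y)\otimes1+Q(x)\otimes\widetilde Q(y)+Q(y)\otimes\widetilde Q(x)+1\otimes\widetilde Q(y)\widetilde Q(x).
\end{multline*}
The algebra $F$ is graded by the number of letters. Comparing bidegrees gives
\[
Q(x*y)=Q(x)Q(y),\qquad \widetilde Q(x*y)=\widetilde Q(y)\widetilde Q(x).
\]
Applying $P$, we see that $L$ contains an identity (b) if $\lambda\neq0$, and an identity (c) if $\lambda'\neq0$. By Lemma~\ref{lem:inv}, $\phi$ is equivalent to that identity.

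\smallskip
In the remaining cases $\lambda=\lambda'=0$. Then Eq.~\eqref{eq:Sigma} shows, by recursion, that all terms of $\Sigma$ have total degree at least one.

\smallskip\noindent
{\bf Case II.} Suppose that $\lambda=\lambda'=\alpha=\delta=0$. We show by induction on $n$ that $B$ is congruent modulo $L$ to some $B'\in V$ whose words all have degree at least $n$. For $n=1$ take $B'=B$.

Given $B'$, let $C$ be its part of degree $n$. Passing to a $B'$-descendant never lowers the degree, and if $n\ge2$ each replacement raises it. So we may assume that $C$ is in normal form; for $n=1$ this is automatic. We must show that $C=0$. Put
\[
A_C:=C(C(x,y),z)-C(x,C(y,z)).
\]
This is the part of degree $2n$ of the associator of $B'$, which vanishes in $F(\{x,y,z\})$. By Lemma~\ref{lem:coef}, $\eps_w(A_C)=0$ for every Rota-Baxter word $w$ of degree $2n$.

Suppose first that $n=1$, and take $w=z\br{y\br{x}}$. Only words whose first prime is $z$ can have $w$ as a descendant. Their contribution to $A_C$ is $\gamma z\br{C(x,y)}-\gamma^2z\br{y}\br{x}$, on which $\eps_w$ takes the value $\gamma^2-\gamma^2\alpha=\gamma^2$. So $\gamma=0$, and $\beta=0$ by mirror symmetry. Then $C=\kappa\br{xy}+\kappa'\br{yx}$, and $A_C$ is in normal form. If instead $n\ge2$, a word of $A_C$ that is not a Rota-Baxter word has no proper descendant of degree $2n$. For every $n$ we conclude that each Rota-Baxter word has coefficient zero in $A_C$.

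Suppose that a word $m$ occurs in $C$. By mirror symmetry we may assume that $m$ is $P^l(P^i(x)y)$ or $P^l(yP^i(x))$, with $i+l=n$. Then $w:=m(m(x,y),z)$ is a Rota-Baxter word. It has a bracket containing $x$ and $y$ but not $z$, so it does not occur in $C(x,C(y,z))$.

Let $w=m_1(m_2(x,y),z)$ with $m_1,m_2$ of degree $n$. The order of the letters in $w$, and the numbers of brackets around $x$ alone and around $y$ alone, force $m_2=m$. The order of the letters, and the numbers of brackets around $z$ alone and around the whole word, force $m_1=m$. So the coefficient of $w$ in $A_C$ is the square of the coefficient of $m$ in $C$. This contradiction shows that $C=0$ and completes the induction.

Both $\br{x}\br{y}-\br{B'}$ and its image under $\dagger$ lie in $L$. Applying $\theta$ shows that all terms of $t\Sigma$ have total degree greater than $n$. This holds for all $n$, so $\Sigma=0$. Hence $\phi$ is equivalent to $P(x)P(y)=0$.

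\smallskip\noindent
{\bf Case III.} Suppose that $\lambda=\lambda'=0$ and $(\alpha,\delta)\ne(0,0)$. By mirror symmetry we may assume $\alpha\ne0$. The coefficient of $u$ in $\Sigma$ is $\bB_0(t,0)/t$. This is a polynomial matrix whose value at $t=0$ is $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$. In particular, the coefficient $a_1(t)$ of $u$ in $a$ is nonzero.

First use the point $(\xi,\eta,1;0,0)$, with $\xi,\eta$ independent indeterminates. Since $(\Sigma^j)_{12}\in u^{j-1}b\Lambda$, the first equation of~\eqref{eq:E1} reads $b_\eta\cdot(a_1(\xi)+O(u))=0$. So $b=0$ and $\beta=0$. The first equation of~\eqref{eq:E2} now reads $c_\xi(d_\eta(u))=0$. So $c=0$ or $d=0$.

Next let $\Omega=\bfk(t)((\omega))$. Since $\theta(L)=0$, any eigenvector $(\mu,\nu)^{\mathsf T}$ of $\Sigma_t(\omega)$ with eigenvalue $\xi\neq0$ gives a point $(\xi,t,\omega;\mu,\nu)$. As $cd=0$, one such point is
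\begin{equation}\label{eq:pt}
\bigl(a_t(\omega),\,t,\,\omega;\ 1,\ c_t(\omega)/a_t(\omega)\bigr).
\end{equation}
At this point, the second equation of~\eqref{eq:E1} says that $a$ satisfies Eq.~\eqref{eq:fe}. By Lemma~\ref{lem:fe}, $a\equiv u\pmod{u^2}$, so $\alpha=1$.

Let $\bar a,\bar c,\bar d$ be the parts of $a,c,d$ of total degree one. The lowest terms of Eq.~\eqref{eq:Sigma} give
\begin{equation}\label{eq:low}
\begin{aligned}
(t-\delta u)\bar a&=u(t+\kappa u)+\gamma u\bar c, &\qquad 0&=\kappa'u^2+\gamma u\bar d,\\
(t-u)\bar c&=u(\gamma t+\kappa'u), &(t-u)\bar d&=u(\delta t+\kappa u).
\end{aligned}
\end{equation}
If $c=0$ then $\gamma=0$, and if $d=0$ then $\bar d=0$. In both cases $\kappa'=0$. There are three subcases.

\smallskip\noindent
{\bf Subcase 1: $c=d=0$.} By Eq.~\eqref{eq:low}, $\delta=\kappa=0$ and $\bar a=u$. Lemma~\ref{lem:fe} gives $a=u$. So $\Sigma=\operatorname{diag}(u,0)$, which is the matrix of the average identity.

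\smallskip\noindent
{\bf Subcase 2: $c=0$ and $d\ne0$.} At the point $(d_t(\omega),t,\omega;0,1)$, the second equation of~\eqref{eq:E2} says that $d$ satisfies Eq.~\eqref{eq:fe}. So $\delta=1$, and Eq.~\eqref{eq:low} gives
\[
\bar a=\bar d=u+(1+\kappa)u^2/(t-u).
\]
By Lemma~\ref{lem:fe}, either $a=d=u$, or $a=f^h$ and $d=f^{\tilde h}$ for polynomials $h,\tilde h$. In the first case $\Sigma$ is the matrix of the Nijenhuis identity.

In the second case, interchange the entries of the point~\eqref{eq:pt} to get the point $(t,\xi,\omega;0,1)$, where $\xi=a_t(\omega)$. There Eq.~\eqref{eq:E2} gives $d_t(d_\xi(u))=d_\omega(u)$. The coefficient of $u^2$ yields Eq.~\eqref{eq:chi} for $\chi=\tilde h(t)/t$ and this $\xi$. So $a$ solves Eq.~\eqref{eq:fh} for $\tilde h$, that is, $a=d$. Hence $\Sigma=\operatorname{diag}(f^h,f^h)$, which is the matrix of (d).

\smallskip\noindent
{\bf Subcase 3: $c\ne0$ and $d=0$.} At the point~\eqref{eq:pt}, Eq.~\eqref{eq:E3} reads
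\[
c_\xi(a_t(u))=\nu\,c_\xi(u)\,\frac{a_t(a_\xi(u))}{a_\xi(u)}.
\]
We have $c_\xi\neq0$ and $a\equiv u\pmod{u^2}$, so the lowest terms in $u$ give $\nu=1$. Thus $c=a$ and $\gamma=1$. By Eq.~\eqref{eq:low}, $\bar a=\bar c=u+u^2/(t-u)$. Lemma~\ref{lem:fe} gives $a=f^h$ for some $h$.

We now have $\theta(s^i\,xy)=(a^i,0)$ for $i\ge0$, and $\theta(s^i\,yx)=(a^i,0)$ for $i\ge1$. The identity (e) is
\[
\psi=h(u)st\,xy-u\,h(s)t\,xy-u\,h(t)s\,yx .
\]
By Eq.~\eqref{eq:fh}, $\theta(\psi)=\theta(\psi^\dagger)=0$.

\smallskip
In each subcase Lemma~\ref{lem:inv} shows that $\phi$ is equivalent to the identity named. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} F.~Baader and T.~Nipkow, \emph{Term Rewriting and All That}, Cambridge University Press, 1998.

\bibitem{Be} G.~M.~Bergman, The diamond lemma for ring theory, \emph{Adv. Math.} {\bf 29} (1978), 178--218.

\bibitem{BCQ} L.~A.~Bokut, Y.~Chen and J.~Qiu, Gr\"obner-Shirshov bases for associative algebras with multiple operators and free Rota-Baxter algebras, \emph{J. Pure Appl. Algebra} {\bf 214} (2010), 89--100.

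\bibitem{Br} M.~R.~Bremner, Operator identities of multiplicity 3 for associative algebras, arXiv:2507.23703.

\bibitem{BE} M.~R.~Bremner and H.~A.~Elgendy, A new classification of algebraic identities for linear operators on associative algebras, arXiv:2109.04391.

\bibitem{Fr} J.~M.~Freeman, On the classification of operator identities, \emph{Stud. Appl. Math.} {\bf 51} (1972), 73--84.

\bibitem{GG} X.~Gao and L.~Guo, Rota's Classification Problem, rewriting systems and Gr\"obner-Shirshov bases, arXiv:1601.04254.

\bibitem{GGSZ} X.~Gao, L.~Guo, W.~Y.~Sit and S.~Zheng, Rota-Baxter type operators, rewriting systems and Gr\"obner-Shirshov bases, arXiv:1412.8055.

\bibitem{GGZ} X.~Gao, L.~Guo and H.~Zhang, Rota's program on algebraic operators, rewriting systems and Gr\"obner-Shirshov bases, arXiv:2108.11823.

\bibitem{GGL} L.~Guo, R.~Gustavson and Y.~Li, Generalized Reynolds algebras from Volterra integrals and their free construction by complete shuffle product, arXiv:2411.02633.

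\bibitem{GSZ} L.~Guo, W.~Y.~Sit and R.~Zhang, Differential type operators and Gr\"obner-Shirshov bases, arXiv:1210.1815.

\bibitem{La} J.~Lambek, A fixpoint theorem for complete categories, \emph{Math. Z.} {\bf 103} (1968), 151--161.

\bibitem{LM} Z.~Liu and P.~Malbos, Polygraphic resolutions for operated algebras, arXiv:2502.16304.

\bibitem{QQWZ} Z.~Qi, Y.~Qin, K.~Wang and G.~Zhou, Free objects and Gr\"obner-Shirshov bases in operated contexts, arXiv:2103.13046.

\bibitem{Ro} G.-C.~Rota, Baxter operators, an introduction, in: \emph{Gian-Carlo Rota on Combinatorics}, Birkh\"auser, 1995, 504--512.

\bibitem{ZGG} T.~Zhang, X.~Gao and L.~Guo, Reynolds algebras and their free objects from bracketed words and rooted trees, arXiv:1911.08970.

\end{thebibliography}

\end{document}
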